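\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cR}{\mathcal R}

\title[Riccati barriers and fundamental gap]{An elementary approach to fundamental gap problems on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elliptic proof of the log-concavity and fundamental gap estimates of G.~Cho, G.~Wei and G.~Yang for Schr\"odinger operators on convex domains in the sphere and in Euclidean space. It needs neither stochastic analysis nor a parabolic equation. We lower a family of solutions of a Riccati equation onto the one-dimensional model, and rule out a first contact by differentiating the eigenvalue equation once in Fermi coordinates.
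\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in a complete Riemannian manifold, and let $V\in C^1(\Omega)$ be bounded below. The Dirichlet spectrum of $-\Delta+V$ is a sequence
\[
\lambda_1<\lambda_2\le\lambda_3\le\cdots\to\infty,
\]
with eigenfunctions $\phi_1>0,\phi_2,\dots$. The number $\Gamma(\Omega)=\lambda_2-\lambda_1$ is called the fundamental gap.

B.~Andrews and J.~Clutterbuck \cite{AC} proved that $\Gamma(\Omega)\ge3\pi^2/D^2$ when $\Omega\subset\mathbb R^n$ is convex with diameter $D$ and $V$ is convex. For the Laplacian on convex domains in the sphere, the same bound was obtained in \cite{SWW,HW,DSW}. G.~Cho, G.~Wei and G.~Yang \cite{CWY} then treated Schr\"odinger operators on the sphere by a probabilistic method. The purpose of this paper is to prove their results more simply.

These works compare $\log\phi_1$ with a function of one variable, in the following sense \cite{AC}. Let $\rho$ be the distance function and put $\xi=\rho(x,y)/2$. We call $\Omega$ convex if any $x\ne y$ in $\Omega$ are joined by a unit speed minimizing geodesic $\gamma:[-\xi,\xi]\to\Omega$ from $x$ to $y$. For $u\in C^1(\Omega)$ set
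\[
F_u(x,y)=\langle\nabla u(y),\gamma'(\xi)\rangle-\langle\nabla u(x),\gamma'(-\xi)\rangle .
\]
An even function $\tilde u$ is a \emph{modulus of concavity} of $u$ if $F_u(x,y)\le2\tilde u'(\xi)$ for all $x\neq y$ in $\Omega$. It is a \emph{modulus of convexity} if $F_u(x,y)\ge2\tilde u'(\xi)$ for all such pairs.

Let $\mathbb M^n_k$ be the simply connected space form of curvature $k$. Throughout, $D>0$, and $D<\pi/\sqrt k$ if $k>0$. For an even function $\tilde V\in C^1([-D/2,D/2])$, the one-dimensional model is
\begin{equation}\label{model}
-\frac{d^2}{ds^2}+(n-1)\tn_k(s)\frac d{ds}+\tilde V(s),\qquad s\in[-D/2,D/2],
\end{equation}
with $\tn_k$ as in \eqref{tn}. We write $\bar\lambda_1<\bar\lambda_2$ for its first two Dirichlet eigenvalues and $\bar\phi_1>0$, $\bar\phi_2$ for the eigenfunctions. The main result is the following.

\begin{theo}[{\cite[Theorem 1.1]{CWY}}]\label{thm:log}
Let $k\ge0$ and let $\Omega\subset\mathbb M^n_k$ be a convex domain of diameter at most $D$. Assume that $\tilde V$ is a modulus of convexity of $V$ and that
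\begin{equation}\label{cond}
\tn_k(\xi)\Big[2\lambda_1-V(x)-V(y)-2\big(\bar\lambda_1-\tilde V(\xi)\big)\Big]\ge0
\end{equation}
for all $x\ne y$ in $\Omega$. Then $\log\bar\phi_1$ is a modulus of concavity of $\log\phi_1$.
\end{theo}

In \cite{CWY} the domain is assumed strictly convex. Condition \eqref{cond} is empty for $k=0$, and it holds when $V=\tilde V=0$ (Remark \ref{rem:laplace}). So the theorem contains the log-concavity estimates of \cite{AC,SWW,HW}.

A direct use of the maximum principle on $F_{\log\phi_1}-2(\log\bar\phi_1)'(\xi)$ meets a zeroth order term of unknown sign. The elliptic proofs of L.~Ni \cite{Ni} and of S.~Seto, L.~Wang and G.~Wei \cite{SWW} impose a sign on this term, which in \cite{SWW} leads to the restriction $D\le\pi/(2\sqrt k)$. In \cite{AC,HW} the modulus is instead evolved by a nonlinear parabolic equation; see \cite{He,GLL} for heat flow and probabilistic variants in $\mathbb R^n$. The argument of \cite{CWY} uses a reflection coupling with an added drift, followed by optional stopping. On the sphere, all these proofs depend on the calculation in \cite{SWW} of the second derivatives of $F_{\log\phi_1}$ through variations of geodesics.

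Our proof rests on two observations. First, the zeroth order term vanishes where $F_{\log\phi_1}$ \emph{touches} a barrier. It is therefore enough to have a continuous family of strict barriers running from $+\infty$ down to $(\log\bar\phi_1)'$, and one initial value problem for a linear ODE provides it. Second, in Fermi coordinates about the hypersurface bisecting the two contact points, $F_{\log\phi_1}$ is a difference of two values of $\partial_s\log\phi_1$. The Jacobi field calculation and the Bochner formula are then replaced by the commutation of partial derivatives.

The first observation is an instance of Serrin's sweeping principle (see \cite{Sa}). Closely related families of Riccati solutions appear in \cite{AC} and in \cite[Sections 2 and 3]{HW}, where they are glued together to form initial data for the parabolic equation. The role of the weight $\cs_k^2$ in the one-dimensional equation was noticed in \cite{HW}, and Fermi coordinates are used in \cite{SWW} to derive \eqref{model}.

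We also give a short proof of the gap comparison, which goes back to \cite{AC} in $\mathbb R^n$ and to \cite[Theorem 4.1]{SWW} for the Laplacian on manifolds.

\begin{theo}[{\cite[Theorem 1.2]{CWY}}]\label{thm:gap}
Let $M^n$ be complete with $\Ric\ge(n-1)k$, $k\in\mathbb R$, and let $\Omega\subset M^n$ be a convex domain of diameter at most $D$. If $\log\bar\phi_1$ is a modulus of concavity of $\log\phi_1$, then $\Gamma(\Omega)\ge\bar\lambda_2-\bar\lambda_1$.
\end{theo}

Combining the two theorems yields the gap estimate.

\begin{coro}
Under the hypotheses of Theorem \ref{thm:log}, $\Gamma(\Omega)\ge\bar\lambda_2-\bar\lambda_1$.
\end{coro}

Section 2 contains the boundary estimate and the geometric facts we need. Section 3 introduces the comparison functions of one variable. Theorem \ref{thm:log} is proved in Section 4 and Theorem \ref{thm:gap} in Section 5. We take for granted only textbook material: linear elliptic theory \cite{GT}, Sturm--Liouville theory, smooth approximation of convex bodies, and the variation formulas for arc length.

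\section{Preliminaries}

We write $\omega=\log\phi_1$, $F=F_\omega$ and $\Psi=(\log\bar\phi_1)'$. The eigenvalue equation becomes
\begin{equation}\label{omega}
\Delta\omega+|\nabla\omega|^2+\lambda_1-V=0 .
\end{equation}

\subsection{Boundary control of the first eigenfunction}
A convex domain satisfies an exterior cone condition, so $\phi_1\in C^2(\Omega)\cap C(\bar\Omega)$ and $\phi_1=0$ on $\partial\Omega$.

In the setting of Theorem \ref{thm:log}, call $(\Omega,V)$ \emph{regular} if $V\in C^\infty(\bar\Omega)$ and $\partial\Omega$ is smooth with positive definite second fundamental form $\mathrm{II}$. Then $\phi_1\in C^\infty(\bar\Omega)$, and by Hopf's lemma $\nabla\phi_1$ is a nonzero inward normal on $\partial\Omega$. The next lemma is a form of \cite[Lemmas 4.2, 4.3]{AC} and \cite[Lemmas 3.4, 3.5]{SWW}.

\begin{lemma}\label{lem:boundary}
Let $(\Omega,V)$ be regular. Extend $F$ to $\bar\Omega\times\bar\Omega$ by $0$ on the diagonal and by $-\infty$ at all other pairs with a point on $\partial\Omega$. Then $F$ is upper semicontinuous.
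\end{lemma}

\begin{proof}
We claim that $\Hess\omega$ is bounded above. Otherwise there are unit vectors $v_j$, converging to a vector $v$ based on $\partial\Omega$, with $\Hess\omega(v_j,v_j)\ge0$. This means
\[
\phi_1\Hess\phi_1(v_j,v_j)\ge\langle\nabla\phi_1,v_j\rangle^2 .
\]
In the limit, $v$ is tangent to $\partial\Omega$ and $\Hess\phi_1(v,v)\ge0$. But for such $v$ we have $\Hess\phi_1(v,v)=-|\nabla\phi_1|\,\mathrm{II}(v,v)<0$, which proves the claim. Integration along $\gamma$ gives $F\le C\rho$, hence semicontinuity on the diagonal.

A geodesic tangent to $\partial\Omega$ leaves $\bar\Omega$ at once. So the segment joining two distinct points of $\bar\Omega$ is transversal to $\partial\Omega$ at any endpoint on $\partial\Omega$. As $(x,y)$ approaches such a pair, the term $\langle\nabla\phi_1(y),\gamma'(\xi)\rangle/\phi_1(y)$ of $F$ tends to $-\infty$ if $y$ tends to $\partial\Omega$, and stays bounded otherwise. The same holds for the term $-\langle\nabla\phi_1(x),\gamma'(-\xi)\rangle/\phi_1(x)$.
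\end{proof}

\subsection{Fermi coordinates in the model spaces}\label{sec:fermi}
Let $\sn_k$ solve $\sn_k''+k\sn_k=0$ with $\sn_k(0)=0$, $\sn_k'(0)=1$, and put
\begin{equation}\label{tn}
\cs_k=\sn_k',\qquad \tn_k=-\cs_k'/\cs_k=k\sn_k/\cs_k .
\end{equation}
From now on we omit the index $k$.

For $k\ge0$, realize $\mathbb M^n_k$ as $\mathbb R^n$ or as the sphere of radius $1/\sqrt k$ about the origin of $\mathbb R^{n+1}$. Let $e$ be a unit tangent vector at a point $o$, and let $\Sigma$ be the totally geodesic hypersurface through $o$ orthogonal to $e$. The point with Fermi coordinates $(s,z)$, where $|s|\le D/2$ and $z\in\Sigma$, is
\begin{equation}\label{fermi}
\cs(s)\,z+\sn(s)\,e .
\end{equation}
The $s$-lines are unit speed geodesics. The metric is $ds^2+\cs^2(s)g_\Sigma$, so
\begin{equation}\label{laplace}
\Delta u=\partial_s^2u-(n-1)\tn\partial_su+\cs^{-2}\Delta_\Sigma u,\qquad
|\nabla u|^2=(\partial_su)^2+\cs^{-2}|\nabla_\Sigma u|^2 .
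\end{equation}
Here $\Delta_\Sigma$, $\nabla_\Sigma$ and inner products on $T\Sigma$ refer to the fixed metric $g_\Sigma$. In particular, $\Delta_\Sigma$ and $\nabla_\Sigma$ commute with $\partial_s$.

\subsection{Variations of arc length}
The following standard estimate (cf.\ \cite{Ke,AC2,Ni}) is used only for Theorem \ref{thm:gap}.

\begin{lemma}\label{lem:length}
Let $\Ric\ge(n-1)k$, let $u,v\in C^2(\Omega)$, and let $\chi\in C^2((0,D/2))$ be increasing. At a local maximum of $u(y)-v(x)-2\chi(\xi)$ with $0<\xi<D/2$, we have
\begin{gather*}
\nabla u(y)=\chi'(\xi)\gamma'(\xi),\qquad\nabla v(x)=\chi'(\xi)\gamma'(-\xi),\\
\Delta u(y)-\Delta v(x)\le2\chi''(\xi)-2(n-1)\tn(\xi)\chi'(\xi).
\end{gather*}
\end{lemma}

\begin{proof}
For a vector field $J$ along $\gamma$, let $\ell(t)$ be the length of $\gamma_t=\exp_\gamma(tJ)$. Length is at least distance, so $u(\gamma_t(\xi))-v(\gamma_t(-\xi))-2\chi(\ell(t)/2)$ has a local maximum at $t=0$. The first variation formula gives the two gradients.

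For the inequality, add the second derivative tests for $n$ choices of $J$. The first is $J=(s/\xi)\gamma'$, with $\ell(t)=2\xi+2t$. The others are $J=\beta e_i$, where $e_1,\dots,e_{n-1}$ are parallel orthonormal fields normal to $\gamma$ and $\beta=\cs(s)/\cs(\xi)$. For these $\ell_i'(0)=0$, and
\[
\sum_i\ell_i''(0)=\int_{-\xi}^{\xi}\big((n-1)\beta'^2-\beta^2\Ric(\gamma',\gamma')\big)ds\le(n-1)\beta\beta'\Big|_{-\xi}^{\xi}=-2(n-1)\tn(\xi).\qedhere
\]
\end{proof}

\section{Comparison functions and related properties}

Since \eqref{model} is symmetric, $\bar\phi_1$ is even and $\bar\phi_2$ is odd, and we may take $\bar\phi_2>0$ on $(0,D/2)$. Define the Riccati operator
\[
\cR\psi=\psi'+\psi^2-(n-1)\tn\psi+\bar\lambda_1-\tilde V ,
\]
so that $\cR\Psi=0$. We first construct the barriers for Theorem \ref{thm:log}.

\begin{lemma}\label{lem:barrier}
Let $k\ge0$. For every $\mu>0$ there is $\psi_\mu\in C^2([0,D/2])$ with
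\begin{equation}\label{barrier}
\cs^2\cR\psi_\mu=\mu(D-s),\qquad\psi_\mu(0)=\mu .
\end{equation}
It depends continuously on $\mu$ in the uniform norm. Moreover, $\psi_\mu\to\Psi$ pointwise on $[0,D/2)$ as $\mu\to0$, and $\psi_\mu\to+\infty$ uniformly as $\mu\to\infty$.
\end{lemma}

\begin{proof}
For $\mu\ge0$ let $h=h_\mu$ solve the linear problem
\[
h''-(n-1)\tn h'+(\bar\lambda_1-\tilde V)h=\mu(D-s)\cs^{-2}h,\qquad h(0)=1,\quad h'(0)=\mu .
\]
Let $\mu>0$, and suppose that $h$ has a first zero $b\in(0,D/2]$. The Wronskian $W=\cs^{n-1}(h'\bar\phi_1-h\bar\phi_1')$ satisfies $W(0)>0$ and $W'=\mu(D-s)\cs^{n-3}h\bar\phi_1>0$ on $(0,b)$. Yet $W(b)\le0$, because $h'(b)\le0$. Hence $h_\mu>0$ on $[0,D/2]$, and $\psi_\mu=h_\mu'/h_\mu$ solves \eqref{barrier}. Continuity in $\mu$ and the limit as $\mu\to0$ follow from the continuous dependence of $h_\mu$ on $\mu$, since $h_0=\bar\phi_1/\bar\phi_1(0)$.

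Finally, fix $A>0$. For large $\mu$ we have $\psi_\mu(0)>A$, and at any point where $\psi_\mu=A$,
\[
\psi_\mu'\ge\mu D/2-A^2-\bar\lambda_1+\min\tilde V>0 .
\]
There can be no first such point, so $\psi_\mu>A$ on $[0,D/2]$.
\end{proof}

The comparison function for Theorem \ref{thm:gap} is the usual one, $\Phi=\bar\phi_2/\bar\phi_1$. It extends continuously to $D/2$, since $\bar\phi_1'(D/2)\ne0$. Put $\bar\Gamma=\bar\lambda_2-\bar\lambda_1$.

\begin{lemma}\label{lem:Phi}
On $[0,D/2)$ we have $\Phi'>0$, $\Phi(s)\ge c\,s$ for some $c>0$, and
\begin{equation}\label{Phi}
\Phi''-(n-1)\tn\Phi'+2\Psi\Phi'=-\bar\Gamma\Phi .
\end{equation}
\end{lemma}

\begin{proof}
The Wronskian $\cs^{n-1}(\bar\phi_2'\bar\phi_1-\bar\phi_2\bar\phi_1')=\cs^{n-1}\bar\phi_1^2\Phi'$ has derivative $-\bar\Gamma\cs^{n-1}\bar\phi_1\bar\phi_2$, which gives \eqref{Phi}. It is strictly decreasing on $[0,D/2]$ and vanishes at $D/2$, so $\Phi'>0$ on $[0,D/2)$. The linear lower bound follows, as $\Phi(0)=0$.
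\end{proof}

\section{Log-concavity of the first eigenfunction}

The only computation in the proof of Theorem \ref{thm:log} is the following one, at a point of contact.

\begin{prop}\label{prop:contact}
Assume the hypotheses of Theorem \ref{thm:log}, with $V$ smooth. Let $\psi\in C^2([0,D/2])$ satisfy $F\le2\psi(\rho/2)$ for all pairs of distinct points of $\Omega$. If equality holds at such a pair $(x,y)$, then
\[
(\cs^2\cR\psi)'(\xi)\ge0,\qquad\text{where }\xi=\rho(x,y)/2 .
\]
\end{prop}

\begin{proof}
Since $\Omega$ is open, $\xi<D/2$. Take Fermi coordinates with $o=\gamma(0)$ and $e=\gamma'(0)$, so that $x=(-\xi,o)$ and $y=(\xi,o)$. Write $[u]=u(\xi,o)-u(-\xi,o)$, and set
\[
p=\partial_s\omega,\qquad Q=\partial_sp+p^2-(n-1)\tn p+\lambda_1-V .
\]
By \eqref{laplace}, equation \eqref{omega} reads $\cs^2Q=-\Delta_\Sigma\omega-|\nabla_\Sigma\omega|^2$. Differentiating in $s$,
\begin{equation}\label{dQ}
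\partial_s(\cs^2Q)=-\Delta_\Sigma p-2\langle\nabla_\Sigma\omega,\nabla_\Sigma p\rangle .
\end{equation}
As the $s$-lines are geodesics, the assumption on $\psi$ gives
\begin{equation}\label{touch}
p(s_2,z)-p(s_1,z)\le2\psi\Big(\frac{s_2-s_1}2\Big)
\end{equation}
for $(s_1,s_2,z)$ near $(-\xi,\xi,o)$, with equality at that point.

\smallskip
\emph{Step 1: moving the geodesic.} Varying $z$ in \eqref{touch} shows that $[\Delta_\Sigma p]\le0$, and that $\nabla_\Sigma p$ takes the same value $a\in T_o\Sigma$ at $x$ and at $y$.

Next rotate $\gamma$ about $o$ towards a unit vector $v\in T_o\Sigma$:
\[
\gamma_\theta(s)=\cs(s)\,o+\sn(s)(\cos\theta\,e+\sin\theta\,v).
\]
At $\theta=0$ this point has velocity $\sn(s)v$. By \eqref{fermi}, moving $z$ with velocity $v$ gives the velocity $\cs(s)v$. Hence
\[
\partial_\theta\,\omega(\gamma_\theta(s))\big|_{\theta=0}=\tau(s)\langle\nabla_\Sigma\omega(s,o),v\rangle,\qquad\tau=\sn/\cs .
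\]
The function $F(\gamma_\theta(-\xi),\gamma_\theta(\xi))=(\omega\circ\gamma_\theta)'(\xi)-(\omega\circ\gamma_\theta)'(-\xi)$ is maximal at $\theta=0$, for every $v$. Since $\tau$ is odd and $\tau'=\cs^{-2}$, we obtain
\[
0=\big[\partial_s(\tau\nabla_\Sigma\omega)\big]=\cs^{-2}(\xi)[\nabla_\Sigma\omega]+2\tau(\xi)a ,
\]
that is, $[\nabla_\Sigma\omega]=-\sn(2\xi)a$. Now \eqref{dQ} gives
\begin{equation}\label{step1}
\big[\partial_s(\cs^2Q)\big]=-[\Delta_\Sigma p]+2\sn(2\xi)|a|^2\ge0 .
\end{equation}

\smallskip
\emph{Step 2: moving along the geodesic.} Write $p(s,o)=f(s)+q(s)$ with $f$ odd and $q$ even. The even part of $Q(s,o)$ is $\cR f+q^2+U$, where
\[
U(s)=\lambda_1-\tfrac12\big(V(s,o)+V(-s,o)\big)-\bar\lambda_1+\tilde V(s).
\]
Thus \eqref{step1} says that
\begin{equation}\label{even}
(\cs^2\cR f)'+(\cs^2q^2)'+(\cs^2U)'\ge0\qquad\text{at }s=\xi .
\end{equation}
We estimate the three terms at $\xi$, using $(\cs^2u)'=\cs^2\cdot(u'-2\tn u)$.

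Taking $(s_1,s_2,z)=(-s,s,o)$ in \eqref{touch} gives $f\le\psi$ near $\xi$, with equality at $\xi$. So $f=\psi$, $f'=\psi'$ and $f''\le\psi''$ there, and the first term is at most $(\cs^2\cR\psi)'$.

Taking $(s_1,s_2,z)=(t-\xi,t+\xi,o)$ and differentiating at $t=0$ gives $q'(\xi)=0$. The second term is therefore $-2\cs^2\tn q^2$, which is nonpositive because $k\ge0$.

Finally, $U'(\xi)=\tilde V'(\xi)-\frac12F_V(x,y)\le0$ since $\tilde V$ is a modulus of convexity of $V$, and \eqref{cond} says that $\tn(\xi)U(\xi)\ge0$. So the third term is nonpositive too, and the proposition follows from \eqref{even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Suppose first that $(\Omega,V)$ is regular. By Lemma \ref{lem:boundary}, $F$ is bounded above and the maximum
\[
m(\mu)=\max_{\bar\Omega\times\bar\Omega}\big(F-2\psi_\mu(\rho/2)\big)
\]
is attained for every $\mu>0$. By Lemma \ref{lem:barrier}, $m$ is continuous, and it is negative for large $\mu$.

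Suppose that $m(\mu)=0$ for some $\mu>0$. The function being maximized equals $-2\mu$ on the diagonal and $-\infty$ at the other boundary pairs. So the maximum is attained at two distinct points of $\Omega$, and Proposition \ref{prop:contact} and \eqref{barrier} give
\[
0\le(\cs^2\cR\psi_\mu)'(\xi)=-\mu,
\]
a contradiction. Hence $m(\mu)<0$ for all $\mu>0$. Letting $\mu\to0$ gives $F\le2\Psi(\rho/2)$, as required.

The general case follows by approximation. Exhaust $\Omega$ by an increasing sequence of smooth convex domains $\Omega_j\Subset\Omega$ with $\mathrm{II}>0$. (For $k>0$, $\bar\Omega$ lies in an open hemisphere, and central projection reduces this to the Euclidean statement.) On $\bar\Omega_j$ put
\[
V_j(x)=\int V(\sigma x)\,\eta_j(\sigma)\,d\sigma ,
\]
where $\eta_j$ is a smooth probability density on the isometry group of $\mathbb M^n_k$. We choose its support so close to the identity that $\sigma\bar\Omega_j\subset\Omega$ there, and $|V_j-V|\le1/j$ on $\Omega_j$. The group acts transitively, so $V_j$ is smooth and $(\Omega_j,V_j)$ is regular.

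The Rayleigh quotient of a function $u$ for $(\Omega_j,V_j)$ is an average of the quotients of $u\circ\sigma^{-1}$ for $(\Omega,V)$. Hence $\lambda_1(\Omega_j,V_j)\ge\lambda_1$. Averaging the two hypotheses over the pairs $(\sigma x,\sigma y)$ now shows that $(\Omega_j,V_j)$ satisfies them, with the same $D$ and $\tilde V$. So the estimate holds for its normalized first eigenfunction. Every function in $C_c^\infty(\Omega)$ is supported in $\Omega_j$ for large $j$, so these eigenfunctions, extended by zero, form a minimizing sequence for $\lambda_1$. They converge to the normalized $\phi_1$ in $L^2$ because $\lambda_1<\lambda_2$, and then in $C^1_{\mathrm{loc}}(\Omega)$ by interior estimates. The inequality passes to the limit.
\end{proof}

\begin{rema}
The coefficient $2\Psi'-4\tn\Psi-(n-1)(k-\tn^2)$, whose sign causes the diameter restriction in \cite{SWW}, never appears above. In the arXiv version of \cite{CWY} a similar coefficient is absorbed into an exponential weight, and a limit is taken under an expectation by appeal to Fatou's lemma. The inequality needed there is the reverse of Fatou's, so that step calls for an additional uniform integrability argument. Our proof does not depend on it.
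\end{rema}

\begin{rema}\label{rem:laplace}
For $V=\tilde V=0$, condition \eqref{cond} follows from the inequality $\lambda_1\ge\bar\lambda_1$ of \cite[Lemma 3.12]{SWW}, which can be seen as follows. Choose two points of $\bar\Omega$ realizing its diameter $d\le D$, and let $s$ be the signed distance to their bisector. It is $1$-Lipschitz and equals $\pm d/2$ at the two points, so $\Omega\subset\{|s|<D/2\}$. The first Dirichlet eigenfunction of this slab is $\bar\phi_1(s)$, and domain monotonicity applies.
\end{rema}

\section{Fundamental gap comparison}

We now work under the hypotheses of Theorem \ref{thm:gap}. They force $\xi<D/2$ for $x,y\in\Omega$, since $\Psi(D/2)=-\infty$. Normalize $\phi_1$ so that $\omega\le0$, and let $L=\Delta+2\langle\nabla\omega,\nabla\,\cdot\,\rangle$. By \eqref{omega},
\begin{equation}\label{Lomega}
L\omega=|\nabla\omega|^2+V-\lambda_1\ge-C_0,\qquad C_0=\lambda_1-\inf V\ge0 .
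\end{equation}
The Dirichlet resolvent $G=(-\Delta+V-\lambda_1+1)^{-1}$ is self-adjoint, preserves positivity, and fixes $\phi_1$. For bounded $f\in C^2(\Omega)$, the function
\[
w=Tf:=G(\phi_1f)/\phi_1
\]
is therefore bounded. It is $C^2$ by interior regularity, and it solves $w-Lw=f$.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $A>0$. We claim that, as inequalities on $\Omega\times\Omega$,
\begin{equation}\label{contract}
f(y)-f(x)\le2(1+\bar\Gamma)A\,\Phi(\xi)\quad\Longrightarrow\quad w(y)-w(x)\le2A\,\Phi(\xi).
\end{equation}
Since $\omega\to-\infty$ at $\partial\Omega$, for each $\delta>0$ the function
\[
Z=(w+\delta\omega)(y)-(w-\delta\omega)(x)-2A\,\Phi(\xi)
\]
attains its maximum at some $(x,y)\in\Omega\times\Omega$. If $x=y$, the maximum is nonpositive. If $x\ne y$, then Lemmas \ref{lem:length} and \ref{lem:Phi} and the hypothesis $F\le2\Psi(\xi)$ give
\[
L(w+\delta\omega)(y)-L(w-\delta\omega)(x)\le2A\big(\Phi''-(n-1)\tn\Phi'+F\Phi'\big)\le-2A\bar\Gamma\Phi .
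\]
Using $Lw=w-f$ and \eqref{Lomega}, we get at this point
\[
w(y)-w(x)\le f(y)-f(x)-2A\bar\Gamma\Phi+2C_0\delta\le2A\Phi+2C_0\delta .
\]
In both cases $Z\le2C_0\delta$ everywhere. Letting $\delta\to0$ proves \eqref{contract}.

Now choose $f\in C_c^\infty(\Omega)$ with $\int_\Omega f\phi_1\phi_2=1$. Since $f$ is Lipschitz and $\Phi(s)\ge c\,s$, it satisfies the first inequality in \eqref{contract} for some $A$. Iterating, $\osc T^jf\le C(1+\bar\Gamma)^{-j}$ for all $j\ge1$. On the other hand, $G\phi_2=(1+\Gamma(\Omega))^{-1}\phi_2$ and $\int_\Omega\phi_1\phi_2=0$, so
\[
(1+\Gamma(\Omega))^{-j}=\int_\Omega(T^jf)\,\phi_1\phi_2\le\osc(T^jf)\int_\Omega|\phi_1\phi_2|\le C'(1+\bar\Gamma)^{-j}.
\]
Letting $j\to\infty$ gives $\Gamma(\Omega)\ge\bar\Gamma$.
\end{proof}

\begin{rema}
Deducing a gap from the contraction of a modulus of continuity is the scheme of \cite{CW,AC,CWY}; here the resolvent takes the place of the heat semigroup. The term $\delta\omega$ is a penalization of the kind common in the theory of viscosity solutions \cite{CIL}. It keeps the maximum away from $\partial\Omega$. As a result we need neither the boundary regularity and Neumann condition of $\phi_2/\phi_1$, used in \cite{Ni,SWW}, nor the fact that a diffusion never reaches the boundary, used in \cite{CWY}.
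\end{rema}

\end{document}
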